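\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\C}{\mathbf C}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1.}\par\smallskip}

\title{Local Ahlfors currents and the free group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ahlfors currents, coverings, amenability}
\subjclass[2020]{32C30, 32U40}

\begin{document}

\begin{abstract}
We give a short proof of Duval's theorem that discs and annuli are the only irreducible curves a local Ahlfors current can charge.
\end{abstract}

\maketitle

\section{Introduction}

Write $B$ for the unit ball of $\C^2$ and $\Delta$ for the unit disc. Consider discs $D_n$ in $B$, given by non constant holomorphic maps $f_n:\Delta\to B$ which extend smoothly to $\overline\Delta$. Let $a_n$ be the area of $D_n$ and $l_n$ the length of the part of its boundary lying inside $B$, both counted with multiplicity. When $l_n=o(a_n)$, a limit $T=\lim [D_n]/a_n$ is a closed positive current in $B$, called a (local) \emph{Ahlfors current} \cite{D17}. The notion is modelled on the currents attached to entire curves \cite{Br}. An irreducible curve $C$ of $B$ is \emph{charged} by $T$ if it occurs in the Siu decomposition of $T$ \cite{Si}, that is if $T|_C=\nu[C]$ with $\nu>0$. This note gives a new proof of the following result.

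\begin{theorem}[Duval \cite{D17}]
Every irreducible curve charged by an Ahlfors current in $B$ is a disc or an annulus.
\end{theorem}

For a singular curve these words refer to the normalization, as do ``rational'' and ``elliptic'' in Duval's earlier theorem on projective varieties \cite{D06}.

The proof in \cite{D17}, the only one we know of, lifts a figure eight from $C$ to the discs $D_n$. It starts the lifts by means of the laminarity of $T$ \cite{dT}, extends them by a counting argument and conformal estimates, and closes them up by comparing areas. None of these steps is needed here. We keep two ideas from \cite{D06,D17}: the obstruction is a free group of rank two, and the $D_n$ meet a suitable tube along simply connected pieces. Instead of lifting paths to the discs, we lift the discs to a covering, and we conclude by the paradox of the free group, which goes back to Hausdorff and von Neumann \cite{vN}. The general principle that short boundaries produce invariant measures is familiar from foliations \cite{Pl}. Coverings also serve to constrain Ahlfors currents in compact manifolds, through Gromov's bounded primitives \cite{Gr} (see \cite{Ca}).

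In outline, if $C$ is neither a disc nor an annulus, a tube around a large piece of $C$ has a covering whose group is free of rank two and in which this piece has a connected preimage. The discs lift to it by the maximum principle. We translate the lifts by the words beginning with a nonzero power of the first generator, add up, and get a closed current in the limit. Its weight along the curve is unchanged by the group. But two translates of this set of words cover the group, while three translates are disjoint. So the weight is at least $\nu/2$ and at most $\nu/3$.

\section{Proof of the theorem}

We keep the above notation, with $T|_C=\nu[C]$ and $\nu>0$. Apart from weak compactness, we use a single fact about positive currents. It is the elementary part of Siu's decomposition, the one that gives the weight $\nu$ its meaning. Its standard proof is recalled at the end.

\begin{lemma}
Let $S$ be a closed positive $(1,1)$-current on a complex surface and $E$ a connected complex submanifold of dimension one, not necessarily closed. Then $S|_E=c[E]$ for a constant $c\ge0$.
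\end{lemma}

Here $S|_E$ is the product of $S$ by the characteristic function of $E$.

\step{The argument}

The normalization $N$ of $C$ is an open Riemann surface, so it has the homotopy type of a bouquet of circles, possibly infinite. If there is at most one circle, $N$ is a disc or an annulus. (This holds even conformally. Indeed $N$ has no puncture, for the bounded map $N\to B$ would extend across it with value in $B$, against properness.)

Assume from now on that there are at least two circles. Let $F$ be the free group on two letters $\sigma,\tau$. We will construct an open set $V\subset B$, a nonempty open piece $E\subset V$ of the smooth part of $C$, and a covering $p:\widetilde V\to V$ on whose fibres $F$ acts simply transitively by deck transformations, such that
\begin{enumerate}
\item[(i)] the curve $\widetilde E=p^{-1}(E)$ is connected;
\item[(ii)] some closed positive $(1,1)$-current $S$ on $\widetilde V$ satisfies
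\[
S+\tau_*S+(\tau^2)_*S\ \le\ p^*T\ \le\ S+\sigma_*S .
\]
\end{enumerate}
By (i) and the lemma, $S|_{\widetilde E}=c[\widetilde E]$. Each $g\in F$ is a holomorphic automorphism of $\widetilde V$ preserving $\widetilde E$, so $(g_*S)|_{\widetilde E}=c[\widetilde E]$ as well. Also $(p^*T)|_{\widetilde E}=\nu[\widetilde E]$. Restricting (ii) to $\widetilde E$ we obtain
\[
3c\le\nu\le 2c,
\]
which is absurd since $\nu>0$. It remains to arrange (i) and (ii).

\step{Building the covering}

The domain $Y=\C\setminus\{0,1\}$ has the homotopy type of a bouquet of two circles, and we identify $\pi_1(Y)$ with $F$. Collapsing all the circles of $N$ but two gives a continuous map $\phi:N\to Y$ which is onto on fundamental groups. The points of $N$ above the singularities of $C$ form a closed discrete set. After a homotopy supported in small disjoint discs around these points, $\phi$ takes the same value at all of them. It then descends to $C$, and by Tietze's theorem it extends to a continuous function $\phi:B\to\C$.

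Choose two loops in the smooth part $C_{\rm reg}$, with a common base point, whose images under $\phi$ generate $F$. They lie in a ball $B_r=\{\|z\|<r\}$ with $r<1$. Let $E$ be the component of $C_{\rm reg}\cap B_r$ containing them. Take a holomorphic function $h$ in $B$ with zero set $C$ and put
\[
V=B_r\cap\{|h|<\epsilon\}.
\]
The compact set $\overline B_r\cap\phi^{-1}\{0,1\}$ is disjoint from $C$, so $\phi(V)\subset Y$ if $\epsilon>0$ is small. We define $p:\widetilde V\to V$ as the pull-back by $\phi$ of the universal covering of $Y$, with the complex structure and the metric lifted from $V$. As $\phi_*:\pi_1(E)\to F$ is onto, (i) holds.

\step{Lifting discs}

Let $U_n=f_n^{-1}(V)$, a relatively open subset of $\overline\Delta$. By the maximum principle for $\|f_n\|$ and $|h\circ f_n|$, the set $U_n\cap\Delta$ contains the inside of each of its Jordan curves. So its components are simply connected. Those of $U_n$ are too, since a small homothety pushes any loop of $U_n$ into $U_n\cap\Delta$. Hence $f_n$ has a lift $\tilde f_n:U_n\to\widetilde V$, which we choose arbitrarily on each component.

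For a subset $A$ of $F$ define a positive $(1,1)$-current $S_n(A)$ on $\widetilde V$ by
\[
\langle S_n(A),\theta\rangle=\frac1{a_n}\sum_{g\in A}\int_{U_n}\tilde f_n^*\,g^*\theta .
\]
The support of a test form $\theta$ is covered by a finite number $k$ of open sets on which $p$ is injective. Therefore $\sum_{g\in F}|g^*\theta|\le k\|\theta\|_\infty$ at every point, and
\begin{equation}\label{mass}
|\langle S_n(A),\theta\rangle|\le k\|\theta\|_\infty .
\end{equation}
Now let $\theta$ be a test form of degree one. Each $\tilde f_n^*g^*\theta$ vanishes outside $f_n^{-1}(p(\operatorname{supp}\theta))$, a compact subset of $U_n$. So Stokes' formula only leaves an integral over $U_n\cap\partial\Delta$. This part of the circle is sent inside $B$ by $f_n$, hence its image has length at most $l_n$, and
\begin{equation}\label{closed}
|\langle S_n(A),d\theta\rangle|\le k\|\theta\|_\infty\,\frac{l_n}{a_n}\longrightarrow0 .
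\end{equation}
Finally $\sum_{g\in F}g^*\theta=p^*p_*\theta$ and $p\circ\tilde f_n=f_n$, so that
\begin{equation}\label{total}
S_n(F)=p^*[D_n]/a_n\longrightarrow p^*T .
\end{equation}

\step{Sorting lifts}

Take for $A$ the set of reduced words whose first letter is $\sigma$ or $\sigma^{-1}$. The sets $A$, $\tau A$, $\tau^2A$ are pairwise disjoint. Moreover $F=A\cup\sigma A$, because $g\notin A$ implies $\sigma^{-1}g\in A$. Hence
\[
S_n(A)+S_n(\tau A)+S_n(\tau^2A)\ \le\ S_n(F)\ \le\ S_n(A)+S_n(\sigma A).
\]
By \eqref{mass} a subsequence of $S_n(A)$ converges to a positive current $S$, which is closed by \eqref{closed}. Since $S_n(gA)=g_*S_n(A)$, these inequalities and \eqref{total} give (ii) in the limit. The theorem is proved. \qed

\step{Proof of the lemma}

This is the classical cut-off argument behind the Skoda--El Mir theorem, followed by the support theorem (see \cite[Chapter III, \S2]{De}). As $E$ is connected, it suffices to work in a unit bidisc with coordinates $(z,w)$ in which $E=\{w=0\}$.

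Take a smooth function $\chi:\mathbf R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Let $\psi$ be the solution of $\psi''=(\chi')^2$ vanishing on $(-\infty,-2]$. The functions $\chi_j=\chi(\frac1j\log|w|)$ and $\psi_j=\psi(\frac1j\log|w|)$ are smooth and uniformly bounded in the bidisc. They satisfy $\chi_jS\to S|_E$ and $i\partial\bar\partial\psi_j=i\partial\chi_j\wedge\bar\partial\chi_j$. As $S$ is closed, for any test function $\rho\ge0$ we have
\[
\int\rho\,S\wedge i\partial\chi_j\wedge\bar\partial\chi_j=\int\psi_j\,S\wedge i\partial\bar\partial\rho=O(1).
\]
By the Cauchy--Schwarz inequality, the mass of $d(\chi_jS)=d\chi_j\wedge S$ on a compact set $K$ is then at most a constant times the square root of the mass of $S$ on $K\cap\{0<|w|\le e^{-j}\}$. This tends to $0$, so $S|_E$ is closed.

Differentiating $w\,S|_E=\bar w\,S|_E=0$ now gives $dw\wedge S|_E=d\bar w\wedge S|_E=0$. Thus $S|_E=m\,i\,dw\wedge d\bar w$ for a positive measure $m$ carried by $E$. Closedness means $\partial m/\partial z=\partial m/\partial\bar z=0$, so $m$ is a constant multiple of the Lebesgue measure of $E$. \qed

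\begin{thebibliography}{99}

\bibitem{Br} M. Brunella, \emph{Courbes enti\`eres et feuilletages holomorphes}, Enseign. Math. \textbf{45} (1999), 195--216.

\bibitem{Ca} S. Cattalani, \emph{Ahlfors currents and symplectic non-hyperbolicity}, arXiv:2504.10790.

\bibitem{De} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, Institut Fourier, Grenoble, 2012.

\bibitem{dT} H. de Th\'elin, \emph{Sur la laminarit\'e de certains courants}, Ann. Sci. ENS \textbf{37} (2004), 304--311.

\bibitem{D06} J. Duval, \emph{Singularit\'es des courants d'Ahlfors}, Ann. Sci. ENS \textbf{39} (2006), 527--533.

\bibitem{D17} J. Duval, \emph{Singularities of local Ahlfors currents}, arXiv:1703.01855.

\bibitem{Gr} M. Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. \textbf{33} (1991), 263--292.

\bibitem{vN} J. von Neumann, \emph{Zur allgemeinen Theorie des Masses}, Fund. Math. \textbf{13} (1929), 73--116.

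\bibitem{Pl} J. F. Plante, \emph{Foliations with measure preserving holonomy}, Ann. of Math. \textbf{102} (1975), 327--361.

\bibitem{Si} Y.-T. Siu, \emph{Analyticity of sets associated to Lelong numbers and the extension of closed positive currents}, Invent. Math. \textbf{27} (1974), 53--156.

\end{thebibliography}

\end{document}
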